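\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\ex}{\mathbf}
\newcommand{\e}[1]{\mathfrak t^{#1}}
\newcommand{\totl}[1]{\lceil #1\rceil}
\newcommand{\totb}[1]{\underline{#1}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Cw}{C^{\infty,\underline 1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Log}{Log}

\title{Holomorphic curves in exploded manifolds:\\ sharp compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a complete exploded manifold with a tamed, $\dbar\log$ compatible almost complex structure. We prove that its moduli stacks of holomorphic curves with bounded genus, number of ends and energy are all compact if and only if none of its polytopes contains a line. The target need not be basic, and its tropical part need not immerse in a Euclidean space. When there are lines, prescribing contact data restores compactness under a finiteness condition on monodromy, but not in general. Convergence is smooth for integrable complex structures, and can fail to be smooth otherwise.
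\end{abstract}

\tableofcontents

\section{Introduction}

Parker's exploded manifolds \cite{etf,iec} form a category in which normal crossing degenerations, and the formation of nodes, take place in smooth families. An exploded manifold $\ex B$ has a smooth part $\totl{\ex B}$, which is a stratified space, and a tropical part $\totb{\ex B}$, which is glued from polytopes. A symplectic form on $\totl{\ex B}$ bounds the area of a holomorphic curve in the smooth part, but it vanishes in the tropical directions. The difficulty in extending Gromov's compactness theorem \cite{gromov} is to control a curve in those directions.

The first compactness theorem, in \cite{etf}, assumes that $\ex B$ is basic and has a strict taming, which is a collection of forms that between them see every tropical direction. Parker later replaced this by a single taming form, together with a hypothesis on $\totb{\ex B}$. By Lemma 4.2 and Theorem 6.1 of \cite{cem}, compactness holds if $\ex B$ is basic and $\totb{\ex B}$ has an integral affine immersion into $[0,\infty)^N$. An immersion into $\R^N$ suffices if the contact data at the ends are also fixed. Such an immersion remains a standing assumption in the gluing formulae of \cite{gfgw}. It does not exist for the explosion of $\C P^2$ along a nodal cubic, or for a cycle of spheres whose tropical edges have rationally independent lengths.

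Our main theorem, on page \pageref{main}, finds the exact hypothesis. Together with the examples that follow it, it says the following.
\begin{enumerate}
\item Bounds on genus, number of ends and energy give compactness if and only if no polytope of $\ex B$ contains a line. The corresponding properness statement holds for families of targets.
\item If lines are allowed, compactness with fixed contact data holds whenever $\ex B$ has \emph{finite isotropy}, a condition implied by an immersion into $\R^N$. Some such condition is needed: compactness can fail for genus one curves without ends in a basic, complete, complex target.
\item If the complex structure is integrable, the convergence is smooth, as was expected in \cite{etf}. Without integrability it need not be, even in a compact symplectic manifold. This answers in the negative the question in \cite[Section 2]{notes} of whether families of curves can be taken smooth for $\dbar\log$ compatible structures.
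\end{enumerate}

In algebraic geometry, the analogue of the immersion hypothesis is the global generation assumed in \cite{GS,AC}. Abramovich, Chen, Marcus and Wise \cite{ACMW} removed it for projective log schemes, which have no lines. Their theorem is the algebraic counterpart of the positive half of the first statement above. Other symplectic compactifications relative to normal crossing divisors are given in \cite{ionel,FT}.

As in \cite{ACMW}, we subdivide the tropical part. However, we do not modify the target, so the subdivision need not be rational. We use it only to produce concave functions on the polytopes. These are patched by the method used for quasi-plurisubharmonic functions \cite{demailly}, giving functions on $\ex B$ that are almost superharmonic on every holomorphic curve. Stokes' theorem then bounds local area linearly by energy. After that, we take an ordinary Gromov limit in the smooth part and recover the exploded coordinates from linear Cauchy--Riemann equations, in the spirit of \cite{FT}. The cutting and gluing on necks, and the choice of a smallest base for the limiting family, are adapted from \cite{etf}.

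We work in the setting of \cite{iec,cem}, which superseded that of \cite{etf}, and we keep its assumption of $\dbar\log$ compatibility. For fixed contact data we prove a sufficient condition and a necessary condition, but we do not claim that either is an equivalence.

\section{Definitions}

\subsection{Lines and isotropy}

We use the notation of \cite{iec}, in which $\totb{c\e a}=a$. Topological terms always refer to the smooth part. All polytopes are closed, so $\ex B$ is complete when it is compact. A chart is an open subset of $\R^k\times\ex T^m_P$, with coordinates $(x,\tilde z)$, where
\[P=\{y\in\R^m: a_j+\alpha_j\cdot y\geq0\},\qquad a_j\in\R,\quad \alpha_j\in\Z^m\setminus0,\]
is a polytope with nonempty interior. Call $\zeta_j=\e{a_j}\tilde z^{\alpha_j}$ the defining monomials. A smooth monomial is the smooth part of a monomial whose tropical part is nonnegative on $P$. A smooth function is a smooth function of $x$ and finitely many smooth monomials. An exploded function is locally a monomial times a smooth $\C^*$-valued function.

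Every point of $\totl{\ex B}$ is the center of a chart, meaning that all nonconstant smooth monomials vanish there. We use only centered charts on $\ex B$, taken small enough that $\abs{\totl{\zeta_j}}<1$. If a chart with coordinates $(x',\tilde z')$ is centered at a point of another chart, then near that point
\begin{equation}\label{transition}\tilde z=g\,\e b(\tilde z')^A,\end{equation}
where $g$ is smooth and $(\C^*)^m$-valued. The map $y'\mapsto b+Ay'$ is an integral affine isomorphism from $P'$ onto a face of $P$.

Define the cone over $P$ and its space of lines by
\[\hat P:=\{(y,s): s\geq0,\ sa_j+\alpha_j\cdot y\geq0\},\qquad \Lambda:=\hat P\cap-\hat P.\]
The faces of $\hat P$ are the cones over the faces of $P$, together with the faces at infinity, which lie in $\{s=0\}$. The \emph{face map} $(y',s)\mapsto(sb+Ay',s)$ identifies $\hat P'$ with a face of $\hat P$. It identifies the spaces of lines, so $\Lambda$ is a local system on $\totl{\ex B}$. An \emph{arrow} is an isomorphism between faces of these cones which is a composite of restrictions of face maps and their inverses.

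\begin{defn}
$\ex B$ has \emph{no lines} if $\Lambda=0$. It has \emph{finite isotropy} if every face of every $\hat P$ has only finitely many arrows to itself. A \emph{contact class} is an equivalence class, under arrows, of integral vectors $(w,0)\in\hat P$.
\end{defn}

An integral affine immersion $\totb{\ex B}\to\R^N$ gives injective linear maps $\hat P\to\R^{N+1}$ commuting with all arrows. It therefore forces every arrow from a face to itself to be the identity. An immersion into $[0,\infty)^N$ also excludes lines.

\subsection{Almost complex structures and taming}

We treat a single target and a family of targets together. A family $\pi:\ex B\to\ex G$ is a complete map whose derivative is surjective, both on tangent vectors and on integral vectors. A single target is the case in which $\ex G$ is a point. Almost complex structures, differential forms and $\dbar$ are always taken along the fibers. We use charts in normal form, in which the coordinates of a chart on $\ex G$ are among the coordinates on $\ex B$. The fibers have no lines exactly when no nonzero vector of $\Lambda$ is vertical.

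A form is \emph{generated by functions} if it is locally a sum of forms $h_0\,dh_1\wedge\dots\wedge dh_k$ with the $h_i$ smooth functions. Following \cite[Section 3]{cem}, a smooth almost complex structure $J$ is \emph{$\dbar\log$ compatible} if $\dbar\log\varphi$ is generated by functions for every exploded function $\varphi$. On a smooth manifold this is automatic. We call $J$ \emph{integrable} if $\ex B$ is covered by charts in normal form in which $J$ is the standard complex structure on the fibers.

A taming form $\omega$ in the sense of \cite{cem} is closed and generated by functions. If it tames $J$, then for each smooth function $h$ there is locally a constant $C$ with
\begin{equation}\label{tame}\abs{dh(v)}^2\leq C\,\omega(v,Jv).\end{equation}
Indeed, $\omega$ is positive on the complex lines in the nice tangent space of $\totl{\ex B}$, which is closed in a local embedding. Inequality \eqref{tame} is the only positivity we use. For a family, we include in the word `tamed' that $C$ is locally uniform on the total space.

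\subsection{The moduli stack of curves}

Curves are connected and complete. Apart from $\ex T$ itself, a curve $\ex C$ has as its smooth part a nodal Riemann surface with marked points. A marked point is an \emph{end}, with a coordinate $\tilde\xi\in\ex T^1_{[0,\infty)}$. A node is an \emph{internal edge}, modeled on $\tilde\xi^+\tilde\xi^-=\tilde q$ with $\totb{\tilde q}>0$. The nodal surface and these gluing parameters determine $\ex C$. We write $\xi$, $\xi^\pm$ and $q$ for the smooth parts.

A curve in $\ex B$ is a map $f:\ex C\to\ex B$ into a fiber of $\pi$. It is stable if $\totl f$ is a stable map, or if $\ex C=\ex T$ and $f$ is nonconstant. Along an end or internal edge, $\tilde z\circ f=c\,\tilde\xi^w$ for some $w\in\Z^m$, called the \emph{slope}. The slope of an end determines a contact class. Fix a metric on $\ex B$, and set
\[E(f):=\int f^*\omega,\qquad \ell(f):=\sum_{\text{ends}}\abs w.\]
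Let $\mathcal M_{g,n,E}(\ex B)$ be the moduli stack of stable holomorphic curves with genus $g$, $n$ ends and $E(f)\leq E$.

We recall $\Cw$ convergence from \cite[Section 7]{iec}. It is the $C^{\infty,\delta}$ convergence of \cite{etf} for all $\delta<1$. For a face $S$ of $P$, let $e_S$ act on functions by setting to zero the smooth monomials that vanish over the interior of $S$. For a set $I$ of faces, let $\Delta_I=\prod_{S\in I}(1-e_S)$. Let $\varrho_I$ be the sum of the absolute values of generators for the ideal of smooth monomials killed by every $e_S$ with $S\in I$. Then $h_i\to h$ in $\Cw$ if
\[\varrho_I^{-\delta}\Delta_ID(h_i-h)\longrightarrow0\]
uniformly on compact sets, for every $I$, every $\delta<1$ and every product $D$ of coordinate vector fields. This convergence is preserved by products and by composition with smooth functions.

The convergence is \emph{smooth} if the $h_i$ are locally obtained by substituting $x$ and finitely many smooth monomials into a $C^\infty$ convergent sequence. Maps converge, in either sense, if the pullbacks of the real coordinates converge, and the pullback of each exploded coordinate is locally a fixed monomial times a convergent sequence of $\C^*$-valued functions.

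\begin{defn}[\cite{etf,cem}]
Curves $f_i$ converge to $f$ if there are families of curves
\[\ex F\longleftarrow(\hat{\ex C},j_i)\xrightarrow{\ \hat f_i\ }\ex B\qquad\text{converging to}\qquad \ex F\longleftarrow(\hat{\ex C},j)\xrightarrow{\ \hat f\ }\ex B,\]
and points $Q_i\to Q$ of $\ex F$, such that $f_i$ is the restriction of $\hat f_i$ over $Q_i$ and $f$ is the restriction of $\hat f$ over $Q$. The other curves in these families need not be holomorphic. A moduli stack is compact if every sequence in it has a subsequence converging in it. Its map to $\ex G$ is proper if this holds for every sequence whose image in $\ex G$ converges.
\end{defn}

Slopes are bounded along a convergent sequence. This is because, near the fiber over $Q$, the primitive integral vectors tangent to the fibers of $\hat{\ex C}$ are bounded and $d\hat f_i$ converges uniformly.

\section{Estimates}\label{estimates}

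In this section $J$ is $\dbar\log$ compatible and tamed by $\omega$, and we are in one of two cases.
\begin{itemize}
\item[(A)] The fibers of $\pi$ have no lines. Set $\mathcal E(f):=E(f)$.
\item[(B)] $\ex B$ has finite isotropy. Set $\mathcal E(f):=E(f)+\ell(f)$.
\end{itemize}
Fix a point of $\totl{\ex G}$. Choose finitely many charts $U_a$ centered over it, all in normal form over one chart of $\ex G$. Choose open sets $V_a\Subset V_a'\Subset U_a$ such that the $V_a$ cover the fiber. We consider only curves over a small neighborhood of our point, so they all lie in a compact subset of $\bigcup V_a$. Constants $C$ depend on these choices, but never on the curve or its topology.

\

The first lemma is a global form of the local embeddings in \cite[Section 3]{cem}.

\begin{lemma}\label{embedding}
There is a closed almost complex manifold $M$ and a smooth map $\iota:\ex B\to M$, embedding the smooth part of $\bigcup\overline{V_a'}$, such that the following hold for every holomorphic curve $f$.
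\begin{enumerate}
\item The map $u:=\iota\circ f$ is holomorphic, and $\int\abs{du}^2\leq CE(f)$.
\item For each exploded function $\varphi$ on $U_a$ there is a smooth $1$-form $\theta$ on $M$, independent of $f$, such that on $f^{-1}(V_a')$
\[\dbar\log(\varphi\circ f)=u^*\theta,\qquad\bigl\lvert\Delta\log\abs{\varphi\circ f}\bigr\rvert\leq C\abs{du}^2.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Cut off the coordinates $x$ and generating smooth monomials of each chart, and adjoin the cutoff functions. This gives $\iota:\ex B\to\R^N$, injective on the smooth part near $\bigcup\overline{V'_a}$, such that every smooth function there is locally a smooth function of $\iota$. By a partition of unity, forms generated by functions are pullbacks by $\iota$ on compact subsets.

For a smooth function $h$, the form $\dbar h=\dbar\log e^h$ is generated by functions. Hence $d\iota\circ J=A(\iota)\,d\iota$ for a smooth real matrix function $A$. Extend $A$ with compact support to $\R^N\times\R^N$, and put
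\[\hat J:=\begin{pmatrix}A&1\\-1-A^2&-A\end{pmatrix}.\]
Then $\hat J^2=-1$, and $\hat J(d\iota(v),0)=(d\iota(Jv),0)$ because $A^2d\iota(v)=-d\iota(v)$. Since $\hat J$ is constant outside a compact set, we may take $M$ to be a large torus. The energy bound follows from \eqref{tame}.

Finally, $\dbar\log\varphi=\iota^*\theta$ for some $\theta$. This gives the equation for $\varphi\circ f$, and differentiating it gives $\partial\dbar\log(\varphi\circ f)=u^*d\theta$.
\end{proof}

By removal of singularities and elliptic regularity, $u$ is smooth on each branch through a node or marked point. There we have $\tilde z\circ f=c\,\tilde\xi^we^h$, with $h$ also smooth on each branch.

\

The next lemma replaces the immersion of the tropical part. It concerns the cones of the charts $U_a$ and of charts centered at points of them. Up to arrows, these cones have finitely many faces.

\begin{lemma}\label{concave}
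There are concave, homogeneous, piecewise linear functions $\psi^1,\dots,\psi^r$ on these cones which commute with face maps and have the following property. Each $\hat P$ is a finite union of full dimensional cones on which every $\psi^k$ is linear and the $d\psi^k$ have no common nonzero vertical null vector $(v,0)$. In case (A), each $\psi^k$ is nonnegative and vanishes only on $\Lambda$.
\end{lemma}

\begin{proof}
The cone $\hat P/\Lambda$ contains no line, and each of its rays has a canonical generator. This is either $(v,1)$ with $v$ a vertex of $P/\Lambda$, or $(w,0)$ with $w$ a primitive integral vector. For a face $\sigma$, let $b_\sigma$ be the sum of the generators of its rays. Arrows preserve these barycenters.

Subdivide $\hat P/\Lambda$ barycentrically. A chamber is spanned by $b_{\sigma_1},\dots,b_{\sigma_d}$ for a full flag of faces with $\dim\sigma_k=k$. Write its points as $\sum t_kb_{\sigma_k}$, and put $t_k=0$ for $d<k\leq D$, where $D$ is the largest dimension that occurs. The $t_k$ are continuous functions on $\hat P$ which commute with face maps. On a chamber, the common kernel of their differentials is $\Lambda$.

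Consider $\psi=\sum c_kt_k$ with all $c_k>0$. An interior wall separates two flags that differ only in their $k$th terms, $\sigma^+$ and $\sigma^-$. The quotient $\sigma_{k+1}/\sigma_{k-1}$ is a two dimensional cone with rays $\sigma^\pm/\sigma_{k-1}$, so
\[b_{\sigma_{k+1}}=n_+b_{\sigma^+}+n_-b_{\sigma^-}+\sum_{j<k}n_jb_{\sigma_j},\qquad n_\pm>0.\]
Thus $\psi$ is strictly concave across this wall exactly when
\[c_{k+1}>(n_++n_-)c_k+\sum_{j<k}n_jc_j.\]
These finitely many conditions are open, and they hold if the $c_k$ increase fast enough. We may therefore choose $D$ linearly independent solutions $c$, giving $\psi^1,\dots,\psi^D$. A piecewise linear function on a convex cone is concave if it is concave across each interior wall. This finishes case (A).

In case (B) we must also detect $\Lambda$. By averaging over the finite groups of arrows, lift each $b_\sigma$ to $\tilde b_\sigma\in\hat P$ compatibly with all arrows. Then
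\[\lambda(Y):=Y-\sum t_k(Y)\tilde b_{\sigma_k}\in\Lambda\]
is continuous, is linear on chambers, and commutes with face maps. Again by finiteness, we can choose finite spanning sets of linear functions on the spaces $\Lambda$ which correspond under arrows. Let $\mu_j(Y)$ be the sum of the $j$ smallest values that these functions take at $\lambda(Y)$, or of all the values if there are fewer than $j$.

Each $\mu_j$ is concave on each chamber, so $\mu_j+K\psi^1$ is concave on $\hat P$ for large $K$. Add these functions to the list. On a cone where the order of the values is constant, the $t_k$ and $\mu_j$ determine $Y$ linearly.
\end{proof}

Logarithms of exploded functions can be infinite. Let $L:=-\log\mathfrak t$ be a formal positive constant which exceeds every real number, and define
\[\mathbb V:=\R L+\R,\qquad\Log(c\e a):=aL-\log\abs c.\]
The tropical part of an element of $\mathbb V$ is its coefficient of $L$. A relation in $\mathbb V$ can be tested by substituting a sufficiently large real number for $L$.

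On $U_a$, put $Y_a:=(\Log\tilde z,L)$. Since $\Log\zeta_j>0$, this satisfies the inequalities defining $\hat P$. A function $\psi$ from Lemma \ref{concave} is a minimum of finitely many linear functions, so $\psi(Y_a)\in\mathbb V$ makes sense.

\begin{lemma}\label{potential}
Fix $a$, and let $\psi$ be one of the $\psi^k$. There is a function $\Psi:\bigcup V_b\to\mathbb V$ which equals $\psi(Y_a)$ on $V_a$ and has tropical part $\psi(\totb{\tilde z},1)$ in every chart. Locally, $\Psi$ is the minimum of some of the functions in a fixed finite list of \emph{terms}, each of the form
\[(\text{linear function of }Y_b)+(\text{smooth real function}).\]
\end{lemma}

\begin{proof}
Near a point of $U_b\cap U_{b'}$, use a chart centered at that point, with corresponding function $Y'$. By \eqref{transition}, $Y_b$ and $Y_{b'}$ differ by bounded real vectors from the images of $Y'$ under face maps. As $\psi$ is Lipschitz and commutes with face maps, $\psi(Y_b)-\psi(Y_{b'})$ is real and locally bounded. Let $K$ bound these differences on all the sets $V_b'\cap V_{b'}'$.

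Choose smooth functions $\tau_b$ with values in $[0,1]$, equal to $0$ on $V_b$ and to $1$ outside a compact subset of $V_b'$. Put $\kappa_a=0$ and $\kappa_b=K$ for $b\neq a$, and define
\[\Psi(p):=\min_{b\,:\,p\in V_b'}\bigl(\psi(Y_b)+\kappa_b+(2K+1)\tau_b\bigr).\]
On $V_a$ the minimum is attained at $b=a$. At a point of $V_{b'}$, the entry for $b'$ is at most $\psi(Y_b)+2K$, so an entry with $\tau_b=1$ is never minimal. The set of indices in the minimum can therefore be taken locally constant.
\end{proof}

Integrals over a curve are taken over its smooth components and over all the cylinders $\C^*$ that lie above points of its edges.

\begin{prop}\label{slab}
For every holomorphic curve $f$ and every $c\in\mathbb V$, the function $\phi:=\Psi\circ f$ satisfies
\[\int_{\{\abs{\phi-c}\leq1\}}\abs{d\phi}^2\leq C\mathcal E(f).\]
In case (A), we also have $\ell(f)\leq CE(f)$.
\end{prop}

\begin{proof}
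The tropical part $\totb\phi$ is piecewise affine on each edge. Subdivide the edges at finitely many points, regarding the cylinders over these points as further smooth components. Do this so that there is at least one component, and so that on each open edge $\totb\phi$ is affine, and is either constant or nowhere equal to $\totb c$. The cylinders over the open edges then contribute nothing to the integral.

On a component $\Sigma_v$, the function $\phi$ is a constant multiple of $L$ plus a locally Lipschitz real function. By Lemma \ref{embedding}, the Laplacian of each term is at most $C\abs{du}^2$. This inequality passes to finite minima, so as distributions
\begin{equation}\label{super}\Delta\phi\leq C\abs{du}^2.\end{equation}

Near the puncture of $\Sigma_v$ belonging to an edge $e$, write $\xi=e^{-s-i\vartheta}$. Up to a constant, each term is a multiple of $s$ plus a smooth function of $\xi$. The multiple is the outgoing slope of the tropical part of that term. For large $s$, the minimum is attained among those terms of least tropical part which have the least slope. Hence
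\[d\phi=\sigma_{v,e}\,ds+O(e^{-s}),\]
where $\sigma_{v,e}$ is the outgoing slope of $\totb\phi$ along $e$.

Let $\rho:\mathbb V\to[0,1]$ equal $1$ below $-1$ and $0$ above $1$, and be affine in between. Test \eqref{super} against $\rho(\phi-c)\chi_R$, where $\chi_R$ falls linearly from $1$ to $0$ on $R\leq s\leq R+1$ at each puncture. Letting $R\to\infty$ gives
\begin{equation}\label{stokes}
\frac12\int_{\Sigma_v\cap\{\abs{\phi-c}\leq1\}}\abs{d\phi}^2+2\pi\sum_e\rho_e\,\sigma_{v,e}\leq C\int_{\Sigma_v}\abs{du}^2.
\end{equation}
Here $\rho_e=1$ if $\totb\phi<\totb c$ on the open edge $e$, and $\rho_e=0$ otherwise. This is the limit of $\rho(\phi-c)$ at the puncture whenever $\sigma_{v,e}\neq0$.

Sum \eqref{stokes} over $v$. The two contributions of each internal edge cancel. An end with slope $w$ has $\sigma_{v,e}=\psi(w,0)$. This is nonnegative in case (A), and at least $-C\abs w$ in case (B). The first claim follows from Lemma \ref{embedding}.

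The same calculation with $\rho\equiv1$ gives $\sum_{\text{ends}}\psi(w,0)\leq CE(f)$. In case (A), $\psi(w,0)\geq\abs w/C$ for vertical $(w,0)\in\hat P$, which proves the second claim.
\end{proof}

\begin{cor}\label{area}
Let $f$ be a holomorphic curve.
\begin{enumerate}
\item The area of $f$ in any ball of a fixed small radius is at most $C\mathcal E(f)$.
\item If the closed unit disk $\mathbb D$ is holomorphically embedded in a smooth component of the domain, and $f(\mathbb D)\subset V_a$, then
\[\int_{\mathbb D}\abs{d\Log(\tilde z\circ f)}\leq C(1+\mathcal E(f))^{3/2}.\]
\end{enumerate}
\end{cor}

\begin{proof}
Put $\phi^k=\psi^k(Y_a\circ f)$. Lemma \ref{concave} gives, almost everywhere on $f^{-1}(V_a)$,
\begin{equation}\label{chain}\abs{d\Log(\tilde z\circ f)}\leq C\sum_k\abs{d\phi^k}.\end{equation}
By Lemma \ref{embedding}, $\abs{df}\leq C(\abs{du}+\abs{d\Log(\tilde z\circ f)})$. A small ball lies in some $V_a$, and each $\psi^k(Y_a)$ varies by at most $1$ on it. Proposition \ref{slab} now gives the first claim.

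For the second, let $c$ be a median of $\phi=\phi^k$ on $\mathbb D$, and put
\[v:=\operatorname{sign}(\phi-c)\bigl((1+\abs{\phi-c})^{1/3}-1\bigr).\]
Applying Proposition \ref{slab} to each of the sets $j\leq\abs{\phi-c}\leq j+1$ gives
\[\int_{\mathbb D}\abs{dv}^2\leq C\mathcal E(f)\sum_{j\geq0}(1+j)^{-4/3}.\]
As $v$ has median zero, the Poincar\'e and Sobolev inequalities give $\|v\|_{L^4}\leq C\mathcal E(f)^{1/2}$. Now use $\abs{d\phi}=3(1+\abs v)^2\abs{dv}$, the Cauchy--Schwarz inequality and \eqref{chain}.
\end{proof}

\section{Compactness}

\begin{thm}\label{main}
Let $\ex B$ be a complete exploded manifold with a $\dbar\log$ compatible almost complex structure $J$, tamed by $\omega$.
\begin{enumerate}
\item $\mathcal M_{g,n,E}(\ex B)$ is compact in $\Cw$ for all $g$, $n$ and $E$ if and only if $\ex B$ has no lines.
\item If $\ex B$ has finite isotropy, then for each $\ell_0$ the substack of $\mathcal M_{g,n,E}(\ex B)$ on which $\ell\leq\ell_0$ is compact in $\Cw$. So is the substack on which the ends have prescribed contact classes.
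\end{enumerate}
More generally, let $\ex B\to\ex G$ be a family with such a $J$ and $\omega$. If the fibers have no lines, then $\mathcal M_{g,n,E}(\ex B\to\ex G)\to\ex G$ is proper in $\Cw$. If the total space has finite isotropy, this map is proper on the substacks in part 2.

If $J$ is integrable, all these statements hold with smooth convergence.
\end{thm}

Before giving the proof, we show by examples that the theorem is sharp. The first example proves the `only if' in part 1.

\begin{example}\label{lines}
Suppose that $\Lambda\neq0$ in a chart containing a point $p=(x,\tilde z)$. For an integral vector $w\in\Lambda$, the formula
\[\tilde\xi\longmapsto(x,\tilde z\,\tilde\xi^{w})\]
defines a holomorphic map from the explosion of $\C P^1$ at $0$, $1$ and $\infty$. It is stable, has zero energy, and its ends have slopes $w$, $0$ and $-w$. If $\abs{w_i}\to\infty$, these curves have no convergent subsequence, so $\mathcal M_{0,3,0}(\ex B)$ is not compact.

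If $\Lambda$ has infinite monodromy, we can take all the $w_i$ in one orbit. Finite monodromy of $\Lambda$ is therefore necessary for compactness with prescribed contact classes.
\end{example}

\begin{example}\label{shear}
Finite monodromy of $\Lambda$ is not sufficient, even for a basic complex target. Let $\ex T'$ be the refinement of $\ex T$ at the integers, and let $\ex P$ be its refinement at $0$. Their smooth parts are an infinite chain of spheres and a single sphere. Define
\[\ex B:=(\ex T'\times\ex P\times\ex T)\big/\bigl((\tilde z_1,\tilde z_2,\tilde z_3)\sim(\e3\tilde z_1,\ \tilde z_2,\ \tilde z_2\tilde z_3)\bigr).\]
This is basic and complete, and $\Lambda$ is a trivial local system of rank one. The smooth part is the product of a triangle of lines in $\C P^2$ with $\C P^1$, so the Fubini--Study forms give a taming form. The maps
\[f_i(\tilde\xi):=(\tilde\xi,\ \e{3i},\ \tilde\xi^{\,i}),\qquad\tilde\xi\in\ex T'/(\tilde\xi\sim\e3\tilde\xi),\quad i=1,2,\dots\]
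are stable holomorphic curves of genus one with no ends. They all have the same energy. Their internal edges have slope $(1,0,i)$, so no subsequence converges. Here isotropy is infinite at a face at infinity.
\end{example}

The remaining two examples use the following almost complex structures. Let $\beta$ be a $(0,1)$-form on $\C P^2$, and let $z_3$ be the coordinate on $\C/\Z[i]$. Define $J_\beta$ on $\C P^2\times\C/\Z[i]$ by taking as $(1,0)$-forms those of $\C P^2$ together with $dz_3-\beta$. A map $(v,z_3)$ is holomorphic exactly when $v$ is holomorphic and $\dbar z_3=v^*\beta$. A product symplectic form tames $J_\beta$ if it is large enough on $\C P^2$.

\begin{example}\label{translation}
Infinite isotropy away from infinity can also destroy compactness. Let $\nu:\C P^1\to\C P^2$ parametrize a nodal cubic, with $\nu(0)=\nu(\infty)$. Let $h:\C P^1\to\C$ be smooth, equal to $1$ near $0$ and to $0$ near $\infty$. Since $\nu$ is an embedding on the support of $\dbar h$, we can choose $\beta$ with $\nu^*\beta=\dbar h$.

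Let $\ex B$ be the quotient of $\C P^2\times\C\times\ex T$ by
\[(z_3,\tilde z)\sim(z_3+1,\e1\tilde z)\sim(z_3+i,\tilde z),\]
with the almost complex structure induced by $J_\beta$. Refine $\ex T$ at $\frac1k\Z$. On the sphere $\tilde\xi=\e{j/k}\xi$, define
\[f_k:=(\nu(\xi),\ h(\xi)+j,\ \tilde\xi^{\,k}).\]
These maps agree along the edges, and they descend to the quotient by $\tilde\xi\sim\e{1/k}\tilde\xi$. We obtain stable holomorphic curves of genus one with no ends and constant energy. The internal edge of $f_k$ has slope $k$, so no subsequence converges.
\end{example}

\begin{example}\label{notsmooth}
Smooth convergence fails without integrability. Take $\beta=\bar z_1d\bar z_2$ near the origin of an affine chart of $\C P^2$. For real $q_i\searrow0$, the conic $z_1z_2=q_i$ lifts to a $J_\beta$-holomorphic sphere $f_i$, because $H^{0,1}(\C P^1)=0$. These spheres have constant energy. Near the origin, $\dbar z_3=-q_i\,d\bar z_1/\bar z_1$, so $z_3+q_i\log\abs{z_1}^2$ is holomorphic. The mean of $z_3$ over the circle $\abs{z_1}=r\sqrt{q_i}$ is therefore
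\begin{equation}\label{mean}\text{const}_i-2q_i\log r.\end{equation}

Suppose that a subsequence converges smoothly to a stable curve. The limit consists of two spheres lying over the coordinate axes. Near its node, $\hat{\ex C}$ has the normal form $\tilde\xi^+\tilde\xi^-=\tilde q$, and smooth functions on it are smooth functions of $\xi^+$, $\xi^-$ and the base. Fixing the base point $Q_i$, we see that $f_i$ is the restriction to its neck of a map $\Phi_i(\xi^+,\xi^-)$, where the $\Phi_i$ converge in $C^\infty$ near $0\in\C^2$.

The axes are transverse, so the first two components of the limit of the $\Phi_i$ form a local diffeomorphism. Inverting, we find that $z_3=H_i(z_1,z_2)$ on the conic near the origin, with the $H_i$ bounded in $C^3$ on a fixed ball. By Taylor's theorem, for fixed $r$ the mean \eqref{mean} equals
\[\text{const}_i+q_i(a_ir^2+b_ir^{-2})+O(q_i^{3/2}),\]
with $a_i$ and $b_i$ bounded. Subtract the values at $r=1$, divide by $q_i$, and pass to a limit. This expresses $\log r$ as a linear combination of $1$, $r^2$ and $r^{-2}$, which is impossible.

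In particular, no smooth family of curves contains a subsequence of the $f_i$ converging to a stable limit.
\end{example}

\

We now begin the proof of Theorem \ref{main}. With finite isotropy, a contact class meets each $\hat P$ in a finite set, so prescribing contact classes bounds $\ell$. It therefore suffices to consider curves $f_i\in\mathcal M_{g,n,E}$ in case (A) or (B), with $\mathcal E(f_i)$ bounded, whose images in $\ex G$ converge. Use the charts of Section \ref{estimates} over the limit point, choosing holomorphic charts if $J$ is integrable. We pass to subsequences without changing notation.

Suppose first that the domain of each $f_i$ is $\ex T$. We may assume that $f_i(\tilde\xi)=(x_i,c_i\tilde\xi^w)$ in one chart $U_a$, with $w\in\Lambda$ fixed and $(x_i,c_i)$ convergent. Then $\ex F=U_a$ parametrizes a smooth family containing the $f_i$ and their limit.

We may therefore assume that the maps $u_i=\iota\circ\totl{f_i}:\Sigma_i\to M$ are stable. Their areas are bounded by Lemma \ref{embedding}. We use Gromov's theorem in the following standard form.

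\begin{thm}[\cite{gromov,hummel,IS}]\label{gromov}
Let $u_i:\Sigma_i\to M$ be stable holomorphic maps to a closed almost complex manifold, with genus $g$, $n$ marked points and bounded area. After passing to a subsequence, there is a stable holomorphic map $u:(\Sigma,j)\to M$ with the following properties.

There are disjoint, arbitrarily small coordinate disks $\abs\xi<2$ at the marked points, and $\abs{\xi_e^\pm}<2$ at each node $e$. There are complex structures $j_i\to j$, equal to $j$ on these disks, and numbers $q_{e,i}\to0$. The surface $\Sigma_i$ is obtained from $(\Sigma,j_i)$ by replacing each node by the neck $\xi_e^+\xi_e^-=q_{e,i}$. Away from the nodes, $u_i\to u$ in $C^\infty$. On each neck, in the cylindrical metric,
\begin{equation}\label{decay}\abs{\nabla^kdu_i}\leq C_{k,\delta}(\abs{\xi^+}+\abs{\xi^-})^\delta\qquad\text{for all }k\geq0\text{ and }\delta<1.\end{equation}
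\end{thm}

See \cite[Sections 10 and 11]{FO} for this description of convergence. Estimate \eqref{decay} is \cite[Lemma 4.7.3]{MS}, applied in a small ball on which a constant form tames the almost complex structure, followed by elliptic estimates.

The limit $u$ takes values in $\iota(\totl{\ex B})$, and we regard it as a map to $\totl{\ex B}$. Cover $\Sigma$ by finitely many \emph{patches}: the sets $\abs{\xi_e^\pm}<1$ around nodes, the disks $\abs\xi<1$ around marked points, and ordinary disks. Arrange that $u$ maps a neighborhood of the closure of each patch into some $V_a$. Arrange also that, for some $r>0$, the disks of radius $2r$ about each node or marked point meet only one patch.

Let $\tilde q_{e,i}$ be the gluing parameter of the domain of $f_i$ at $e$. Its smooth part is $q_{e,i}$. On a patch $\alpha$, write
\begin{equation}\label{local}\tilde z\circ f_i=c_{\alpha,i}\,\tilde\xi^{\,w_{\alpha,i}}e^{h_i},\qquad H_i:=(x\circ f_i,\ h_i).\end{equation}
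Here $\tilde\xi=\tilde\xi^+$ on a neck, and $w_{\alpha,i}=0$ on an ordinary disk. Lemma \ref{embedding}, applied to $\tilde z$ and $e^x$, gives
\begin{equation}\label{linear}\dbar H_i=u_i^*\theta\end{equation}
for a fixed vector valued form $\theta$.

\begin{lemma}\label{patches}
After passing to a subsequence and normalizing the $c_{\alpha,i}$, the following hold.
\begin{enumerate}
\item $w_{\alpha,i}=w_\alpha$ is independent of $i$.
\item On a disk, with or without a marked point, the $H_i$ converge in $C^\infty$.
\item On a neck, $H_i$ is the restriction of a smooth function $\hat H_i(\xi^+,\xi^-)$ on the bidisk. The $\hat H_i$ converge to a smooth function $\hat H$. The convergence is smooth where $\abs{\xi^+}>r$ or $\abs{\xi^-}>r$, and it is $\Cw$ on every family of necks $\tilde\xi^+\tilde\xi^-=\tilde q$ with $\tilde q$ a monomial on the base. If $J$ is integrable, the convergence is smooth everywhere.
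\end{enumerate}
The limits satisfy $\dbar H=u^*\theta$ on each branch of $\Sigma$.
\end{lemma}

\begin{proof}
Away from the nodes and marked points, consider the closed form $\eta_i=d\log(\tilde z\circ f_i)$. Its real part is locally bounded in $L^1$ by Corollary \ref{area}. Its $(0,1)$-part is locally bounded in $C^\infty$ by Lemma \ref{embedding}. These two parts determine $\eta_i$, so it is locally bounded in $L^1$. Elliptic estimates for $\dbar$ then bound it locally in $C^\infty$.

The periods of $\eta_i$ give the integer vectors $w_{\alpha,i}$, which are thus bounded. This proves the first claim, and shows that $dH_i$ is bounded near the boundary of each patch. On a disk, normalize $h_i$ to vanish at the center. The second claim follows from \eqref{linear}, the maximum principle and elliptic estimates.

On a neck with $q_i\neq0$, use $s=-\log\abs{\xi^+}\in[0,S]$, where $S=-\log\abs{q_i}$. Expand $H_i$ in Fourier modes around the circles. By \eqref{linear} and \eqref{decay},
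\[\abs{\dbar H_i}\leq C(e^{-\delta s}+e^{-\delta(S-s)}).\]
Integrate the equation for each nonzero mode, starting at the end from which its homogeneous solution decays. This bounds the $L^2$ norm of the sum of the nonzero modes on the circle at $s$ by
\[C\Bigl(e^{-s}+e^{-(S-s)}+\int_0^Se^{-\abs{s-s'}}\bigl(e^{-\delta s'}+e^{-\delta(S-s')}\bigr)ds'\Bigr).\]
Integrate the equation for the zero mode starting at $s=S/2$, where we call its value $H_i^0$. With elliptic estimates, we obtain
\begin{equation}\label{Hdecay}\abs{\nabla^k(H_i-H_i^0)}\leq C_{k,\delta}(\abs{\xi^+}+\abs{\xi^-})^\delta\qquad\text{for all }k\geq0\text{ and }\delta<1.\end{equation}
If $q_i=0$, the same argument applies to each branch, with $S=\infty$ and $H_i^0$ the value at the node. Normalize $c_{\alpha,i}$ so that the $h$-components of $H_i^0$ vanish. We may then assume that $H_i^0$ converges.

We now cut and glue as in \cite{etf}. Choose a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi(t)+\chi(1/t)=1$ and $\chi(t)=0$ for $t\leq\frac12$. Put
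\[H_i^\pm(\xi^\pm):=\chi\bigl(\abs{\xi^\pm}^2/\abs{q_i}\bigr)(H_i-H_i^0),\]
omitting the cutoff if $q_i=0$. These are smooth functions on the disk which vanish at $0$, and $H_i=H_i^0+H_i^++H_i^-$ on the neck. On the support of $H_i^\pm$ we have $\abs{\xi^\mp}\leq2\abs{\xi^\pm}$, so \eqref{Hdecay} gives $\abs{\nabla^kH_i^\pm}\leq C_{k,\delta}\abs{\xi^\pm}^\delta$.

A subsequence converges in $C^\infty$ away from $0$, to some $H^\pm$. Since the bound holds for every $\delta<1$,
\begin{equation}\label{weighted}\sup\,\abs\xi^{-\delta}\abs{\nabla^k(H_i^\pm-H^\pm)}\longrightarrow0\qquad\text{for all }k\geq0\text{ and }\delta<1.\end{equation}
The limit is bounded and satisfies $\dbar H^\pm=u^*\theta$, so it is smooth across $0$. Choose a cutoff $\rho$ equal to $1$ on $[0,r/2]$ and to $0$ on $[r,\infty)$, and define
\[\hat H_i:=H_i^0+\rho(\abs{\xi^-})H_i^+(\xi^+)+\rho(\abs{\xi^+})H_i^-(\xi^-).\]
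For large $i$ this restricts to $H_i$ on the neck. It converges smoothly where $\abs{\xi^+}>r$ or $\abs{\xi^-}>r$.

On a family of necks, let $F$ be a function of $\xi^+$ which vanishes at $0$. Each $e_S$ either fixes $F$ or kills it. Hence $\Delta_IF=0$ unless every $e_S$ with $S\in I$ kills $\xi^+$. In that case $\Delta_IF=F$ and $\abs{\xi^+}\leq C\varrho_I$. The same holds for $\xi^-$, so \eqref{weighted} gives $\Cw$ convergence.

If $J$ is integrable, $H_i$ is holomorphic. In place of the cutoffs, use its Laurent decomposition $H_i=H_i^0+H_i^+(\xi^+)+H_i^-(\xi^-)$, and let $\hat H_i$ be the same sum on the bidisk. The $H_i^\pm$ are holomorphic and vanish at $0$. They are bounded by Cauchy's formula, so a subsequence converges in $C^\infty$.
\end{proof}

It remains to deal with the constants in \eqref{local}. Collect all the $c_{\alpha,i}$ and $\tilde q_{e,i}$ into a point
\[Q_i\in\ex T^K,\qquad\text{where $\ex T^K$ has coordinates $c_\alpha$ and $\tilde q_e$.}\]
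The components of $c_{\alpha,i}$ which are coordinates on $\ex G$ are the same for all $\alpha$, and we list them only once.

Call the following monomials on $\ex T^K$ \emph{constraints}: each $\tilde q_e$; each $\zeta_j(c_\alpha)$, for $\zeta_j$ a defining monomial of the chart used on the patch $\alpha$; and each $\zeta_j(c_e\tilde q_e^{\,w_e})$, for a node $e$. At $Q_i$, every constraint has nonnegative tropical part and bounded smooth part. To see this, evaluate \eqref{local} on the boundary of the patch, where $h_i$ is bounded.

\begin{lemma}\label{base}
After passing to a subsequence, there is a subset $\ex F=(\C^*)^{d'}\times\ex T^d_R$ of $\ex T^K$ containing the $Q_i$, and a point $Q\in\ex F$ with $Q_i\to Q$, such that:
\begin{enumerate}
\item every constraint has nonnegative tropical part on $\ex F$;
\item a monomial whose values at the $Q_i$ converge in $\C^*$ is a smooth $\C^*$-valued function on $\ex F$.
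\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma\subset\Z^K$ be the group of exponents $\mu$ such that $\e aQ_i^\mu$ converges in $\C^*$ for some constant $a$. Pass to a subsequence which maximizes the rank of $\Gamma$. By choosing convergent roots along a further subsequence, make $\Gamma$ saturated. Then no monomial with exponent outside $\Gamma$ converges in $\C^*$ along any subsequence.

Choose monomial coordinates $(s,\tilde y)$ on $\ex T^K$ such that the exponents of $s$ form a basis of $\Gamma$, and $s(Q_i)$ converges in $(\C^*)^{d'}$. A constraint has the form $s^\kappa\e a\tilde y^\nu$. If $\nu=0$, then $a\geq0$. If $\nu\neq0$, its smooth part at $Q_i$ is bounded and has no nonzero limit point, so it tends to $0$.

Let $R$ be the polytope defined by the inequalities $a+\nu\cdot y\geq0$ for the constraints with $\nu\neq0$. For large $i$, all the corresponding $\Log(\e a\tilde y^\nu)(Q_i)$ are positive. Substituting a large real number for $L$ in $\Log\tilde y(Q_i)/L$ gives a point at which all these inequalities are strict. So $R$ has nonempty interior, and $\ex F$ is an exploded manifold with the two stated properties.

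Let $Q$ have $s(Q)=\lim s(Q_i)$ and tropical part in the interior of $R$. Consider a nonconstant monomial on $\ex T^d_R$ with nonnegative tropical part. By Farkas' lemma, a positive power of it is a nonempty product of the defining monomials of $R$, times some $\e{a_0}$ with $a_0\geq0$. (The multipliers can be taken rational because the $\nu$ are integral.) Its smooth part therefore tends to $0$ along the $Q_i$. Hence $Q_i\to Q$.
\end{proof}

From now on we replace $\ex F$ by small neighborhoods of $Q$ as needed, and take $i$ large. Construct $\hat{\ex C}\to\ex F$ as follows. Away from the nodes it is a product with $\ex F$, with an end at each marked point. At the node $e$ it is the family of necks $\tilde\xi^+\tilde\xi^-=\tilde q_e$. The $j_i$ define fiberwise complex structures on $\hat{\ex C}$ which converge smoothly to $j$. The fiber of $(\hat{\ex C},j_i)$ over $Q_i$ is the domain of $f_i$, and the fiber over $Q$ has smooth part $\Sigma$.

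Write $\hat H_i=(\hat x_i,\hat h_i)$, where $\hat H_i=H_i$ on a disk. Over the patch $\alpha$, define
\[\hat f_{\alpha,i}:=\bigl(\hat x_i,\ c_\alpha\,\tilde\xi^{\,w_\alpha}e^{\hat h_i}\bigr).\]
Its tropical part lies in $P$. On a disk or a neck this follows from the constraints and the convexity of $P$. Along an end we also use that $(w_\alpha,0)\in\hat P$.

The maps $\hat f_{\alpha,i}$ are smooth, restrict to $f_i$ over $Q_i$, and converge as in Lemma \ref{patches}. In particular they converge smoothly on the overlaps of patches. By continuity, their limit has smooth part $u$ over $Q$, so their images lie in the chart once $\ex F$ is small. For fixed $i$, they all cover the same map $\ex F\to\ex G$. The next lemma lets us patch them together.

\begin{lemma}\label{matching}
Let $O\Subset\Sigma$ be open, with no node or marked point in its closure. Let $g_i$ and $g_i'$ be smoothly convergent sequences of maps, from a neighborhood of $\overline O\times\ex F$ into a chart, which agree over $Q_i$. After shrinking $\ex F$, we can write on $O\times\ex F$
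\[g_i'=(x_i',\tilde z_i'),\qquad g_i=(x_i'+v_i,\ \tilde z_i'e^{k_i}),\]
where $v_i$ and $k_i$ are smooth functions which converge smoothly, vanish over $Q_i$, and are as small as we wish for large $i$.
\end{lemma}

\begin{proof}
Locally, the ratio of the two pullbacks of an exploded coordinate is a fixed monomial on $\ex F$ times a smoothly convergent sequence of $\C^*$-valued functions. The ratio is $1$ over $Q_i$, so the values of this monomial at the $Q_i$ converge in $\C^*$. By Lemma \ref{base}, it is a smooth $\C^*$-valued function. The ratios thus converge smoothly, and their limit is $1$ over $Q$. On a small neighborhood of $Q$, let $k_i$ be their principal logarithm. The statement for $v_i$ follows from continuity in the same way.
\end{proof}

Add the patches one at a time, shrinking them slightly so that they still cover $\Sigma$. Let $g_i$ be the map already constructed, and let $g_i'=\hat f_{\alpha,i}$ be the map on the next patch. On the overlap, use
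\[\bigl(x_i'+\chi v_i,\ \tilde z_i'e^{\chi k_i}\bigr).\]
Here $\chi$ is a cutoff function on $\Sigma$ which equals $1$ on the earlier shrunken patches and is supported where $g_i$ is defined. This interpolation still converges smoothly and still equals $f_i$ over $Q_i$. It does not change the map to $\ex G$, and it takes place away from the nodes and marked points.

After finitely many steps we have smooth families $\hat f_i:(\hat{\ex C},j_i)\to\ex B$ which restrict to $f_i$ over $Q_i$. They converge in $\Cw$ to a smooth family $\hat f$, and they converge smoothly if $J$ is integrable.

Let $f$ be the restriction of $\hat f$ over $Q$. The limits of $v_i$ and $k_i$ vanish there, so on each patch $f$ is given by the limit of the formula \eqref{local}. Its smooth part is $u$, so it is stable, with genus $g$ and $n$ ends. The equations $\dbar H=u^*\theta$ say that $df\circ j-J\circ df$ is annihilated by $dx$ and $d\log\tilde z$, so $f$ is holomorphic. Fatou's lemma gives $E(f)\leq E$. Finally, each end of $f$ has the same slope, in the same chart, as the corresponding end of $f_i$. So $f$ has the same contact classes as $f_i$, and $\ell(f)=\lim\ell(f_i)$.

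Together with Example \ref{lines}, this proves Theorem \ref{main}.\hfill$\square$

\end{document}
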